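\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{ytableau}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{The Transpose Equality for Skew Schur Functions of Connected Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skew Schur functions $s_D$ encode the skew characters of the symmetric groups. A shape $D$ with no symmetry can have the same skew Schur function as its transpose $D^T$, and McNamara and van Willigenburg raised the problem of characterizing when this happens. Using sparse Pad\'e approximants and a family of Lagrangian subspaces, we give a necessary and sufficient condition for every connected shape: $s_D=s_{D^T}$ if and only if the skew character of $D$ vanishes on the permutations with exactly $\rank(D)+1$ cycles. This condition is linear in the boundary of $D$. We describe the structure of its solutions, and deduce that their number, for any prescribed diagonal lengths, is zero or a power of two.
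\end{abstract}

\section{Introduction}

This paper gives a criterion for a connected skew shape $D$ to have the same skew Schur function as its transpose:
\[
s_D=s_{D^T}\quad\Longleftrightarrow\quad \chi^D(w)=0\ \text{ for every permutation $w$ with exactly $\rank(D)+1$ cycles.}
\]
Here $\chi^D$ is the skew character of $D$, and $\rank(D)$ is the least number of ribbons into which $D$ can be cut.

The study of \textit{equalities among skew Schur functions} began with Billera, Thomas, and van Willigenburg \cite{BTW}, who classified them for ribbons. Constructions for general shapes were found by Reiner, Shaw, and van Willigenburg \cite{RSW}, McNamara and van Willigenburg \cite{MW}, Yeats \cite{Yeats}, and Olson-Harris \cite{OH}. Converse results are known for special families, such as multiplicity-free skew characters \cite{Gut} and thickened ribbons with a single block \cite{JL}.

The \textit{transpose equality} $s_D=s_{D^T}$ says that $\chi^D$ vanishes on all odd permutations. Its best-known instance is Stembridge's equality $s_{\rho/\mu}=s_{\rho/\mu^T}$ for a staircase $\rho$ \cite[Corollary 7.32]{RSW}. The problem of characterizing the shapes that satisfy it was raised in \cite[Section 5]{MW}, where a sufficient condition is proved. Stanley \cite{rank} showed that $\rank(D)$ is the least number of cycles of a permutation on which $\chi^D$ is nonzero. It follows that vanishing at $\rank(D)+1$ cycles is necessary for the transpose equality. We prove that this first obstruction is the only one, with no restriction on the connected shape.

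\subsection{Outline of the paper}

In Section 2, we encode a connected shape by its \textit{profile}, which lists the lengths of its diagonals, and by a sign $\eps_i=\pm1$ for each $i$ in a set $F$ of \textit{level steps}. We attach to each $i\in F$ an explicit determinant $\Delta_i$ of order $\rank(D)+1$, which depends only on the profile, and then state the problem in these terms.

In Section 3, we find the structure of the linear relations among these determinants.

\begin{theorem}\label{thm:blocks}
For every profile, the vector space
\[
\mathcal A=\Big\{\alpha\in\CC^F:\ \sum_{i\in F}\alpha_i\Delta_i=0\Big\}
\]
has a basis $\beta^1,\dots,\beta^\kappa$ of vectors with entries in $\{0,1,-1\}$ and pairwise disjoint supports.
\end{theorem}

We call these supports the \textit{blocks} of the profile. In Section 4.1, we prove the criterion.

\begin{theorem}\label{thm:main}
Let $D$ be a connected skew shape of rank $r$ with signs $\eps$. The following are equivalent.
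\begin{enumerate}[label=\textup{(\alph*)}]
\item $s_D=s_{D^T}$.
\item $\chi^D$ vanishes on all permutations with exactly $r+1$ cycles.
\item $\sum_{i\in F}\eps_i\Delta_i=0$.
\end{enumerate}
\end{theorem}

In Section 4.2, we combine the two theorems to obtain the following one. We also recover Stembridge's equality, and give a sharp bound on how far a solution can be from its transpose.

\begin{theorem}\label{thm:count}
Fix a profile with $\kappa$ blocks.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the blocks do not cover $F$, no shape with this profile satisfies $s_D=s_{D^T}$. If they do, exactly $2^\kappa$ shapes satisfy it, namely those with signs $\pm\beta^1\pm\cdots\pm\beta^\kappa$.
\item If any two shapes with this profile have the same skew Schur function, then the level steps at which their signs differ form a union of blocks.
\end{enumerate}
\end{theorem}

\begin{remark}
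Each $\Delta_i$ has at most $(r+1)!$ terms, and the blocks can be computed from these terms by linear algebra. We do not obtain a closed formula for the blocks. In particular, we do not decide the conjectures of \cite[Section 5]{MW}, which describe equalities by means of compositions of diagrams.
\end{remark}

\section{Preliminaries}

\subsection{Shapes and Boundaries}

Let $D=\lambda/\mu$ be a nonempty, edgewise connected skew shape with $k$ rows and $c$ columns, drawn in the English convention. We translate it so that $\ell(\lambda)=k$, $\lambda_1=c$, and $\mu_k=0$. Connectedness means that $\lambda_{i+1}>\mu_i$ for $1\le i<k$. The shape meets $n=k+c-1$ diagonals. We write $[0,n]=\{0,1,\dots,n\}$.

The shape lies between two lattice paths running from its southwest corner to its northeast corner. The \emph{inner boundary} follows $\mu$, and the \emph{outer boundary} follows $\lambda$. Number the steps of each path $0,1,\dots,n$, and put
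\[
B=\{\mu_j+k-j:1\le j\le k\},\qquad A=\{\lambda_i+k-i:1\le i\le k\},\qquad C=[0,n]\setminus A .
\]
Thus $B$ lists the north steps of the inner boundary, and $C$ lists the east steps of the outer boundary. We have $0\in B\cap C$, $n\notin B\cup C$, and $|B|+|C|=n+1$.

\begin{definition}
The \emph{rises}, \emph{falls}, and \emph{level steps} of $D$ are the elements of
\[
U=B\cap C,\qquad Z=[0,n]\setminus(B\cup C),\qquad F=[0,n]\setminus(U\cup Z),
\]
respectively. The \emph{sign} of a level step $i$ is $\eps_i=1$ if $i\in B$, so that both boundaries go north, and $\eps_i=-1$ if $i\in C$, so that both go east. We also put $E=U\cup F$.
\end{definition}

The $j$th diagonal from the southwest has length
\[
d_j=|U\cap[0,j-1]|-|Z\cap[0,j-1]|\ge1 \qquad (1\le j\le n).
\]
The sequence $(d_1,\dots,d_n)$ is the \emph{profile} of $D$. It determines $U$, $Z$, and $F$. Changing a sign does not affect the distance between the boundaries, so the connected shapes with a given profile correspond bijectively to the vectors $\eps\in\{1,-1\}^F$. The number $r=|U|=|Z|$ is the rank of $D$; see \cite[Proposition 2.2]{rank}. Note that $n+1=2r+|F|$.

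For example, the shape
\begin{center}
\ytableausetup{boxsize=1.1em}
\ydiagram{2+2,3,2,1}
\end{center}
is $(4,3,2,1)/(2)$. It has $B=\{0,1,2,5\}$, $C=\{0,2,4,6\}$, $U=\{0,2\}$, and $Z=\{3,7\}$. Its profile is $(1,1,2,1,1,1,1)$, and its level steps $1,4,5,6$ have signs $1,-1,1,-1$.

\subsection{Symmetric Functions}

We use standard facts from \cite[Chapter 7]{EC2}. The complete symmetric functions $h_j$ and the power sums $p_j$ are related by
\[
H=\sum_{j\ge0}h_jz^j=\exp\Big(\sum_{j\ge1}\frac{p_j}{j}z^j\Big).
\]
With $h_j=0$ for $j<0$, the Jacobi--Trudi identity reads
\begin{equation}\label{eq:JT}
s_D=\det(h_{a-b})_{a\in A,\ b\in B}.
\end{equation}
In particular, $s_D$ is a polynomial in $h_1,\dots,h_n$. We write $s_D(H)$ for its value at a series $H$ with constant term $1$. The involution $p_j\mapsto-p_j$ sends $H$ to $1/H$ and $s_D$ to $(-1)^{|D|}s_{D^T}$. Hence
\begin{equation}\label{eq:inverse}
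s_{D^T}(H)=(-1)^{|D|}s_D(1/H).
\end{equation}

\begin{definition}
The $m$th \emph{layer} of $s_D=\sum_\nu z_\nu^{-1}\chi^D(\nu)p_\nu$ is the sum of the terms with $\ell(\nu)=m$.
\end{definition}

The $m$th layer is zero exactly when $\chi^D$ vanishes on all permutations with $m$ cycles. The lowest nonzero layer is the bottom Schur function of \cite{rank,CS}. We need one further result, from \cite[Section 6]{RSW} with the correction \cite{BRW}.

\begin{theorem}[Barekat, Reiner, Shaw, van Willigenburg]\label{thm:irr}
If $D$ is connected, then $s_D$ is irreducible in $\mathbb Z[h_1,h_2,\dots]$.
\end{theorem}

\subsection{Sparse Pad\'e Approximants}

Let $R=\CC[z]/(z^{n+1})$. For $I\subseteq[0,n]$, let $L_I\subseteq R$ be the span of the monomials $z^i$ with $i\in I$. Determinants of linear maps are taken in monomial bases. By \eqref{eq:JT}, for $H\in1+zR$ the map
\begin{equation}\label{eq:J}
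J_H:L_B\oplus L_C\to R,\qquad J_H(x,y)=Hx-y,
\end{equation}
has determinant $\pm s_D(H)$. This is the classical link between Toeplitz minors and Pad\'e approximation, with prescribed supports in place of prescribed degrees.

\begin{lemma}\label{lem:pade}
Let $D$ be connected, and let $X$ be the set of pairs $(x,y)\in L_B\times L_C$ with $x(0)=y(0)=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some $(x,y)\in X$ satisfies $xL_C+yL_B+\CC z^n=R$.
\item A polynomial in $\CC[h_1,\dots,h_n]$ that vanishes at $H=y/x$ for all $(x,y)\in X$ is divisible by $s_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the minor of \eqref{eq:JT} with rows $A\setminus\{n\}$ and columns $B\setminus\{0\}$. It is the skew Schur function of $(\lambda_2-1,\dots,\lambda_k-1)/(\mu_1,\dots,\mu_{k-1})$, so it is nonzero by connectedness. The variable $h_n$ occurs in \eqref{eq:JT} only for $a=n$ and $b=0$. Thus
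\[
s_D=\pm\delta h_n+\delta',\qquad \delta,\delta'\in\mathbb Z[h_1,\dots,h_{n-1}].
\]
By Theorem \ref{thm:irr}, $\delta$ and $\delta'$ are coprime over $\mathbb Q$, and hence over $\CC$. So $s_D$ is irreducible over $\CC$, and the points with $\delta\ne0$ are dense in the hypersurface $s_D=0$.

Take such a point $H$. The map $J_H$ has a nonzero kernel vector $(x,y)$. Since $\delta(H)\neq0$, we have $x(0)\ne0$. After scaling, $(x,y)\in X$ and $H=y/x$. This proves (b).

The condition $\delta(H)\ne0$ also gives $L_C+HL_B+\CC z^n=R$. Multiplying by the unit $x$ proves (a).
\end{proof}

\subsection{Statement of the Problem}

Define symmetric functions $t_1,t_2,\dots$ by
\[
T=\sum_{j\ge1}t_jz^j=\frac{H-1}{H+1}=\tanh\Big(\sum_{j\ge1}\frac{p_j}{2j}z^j\Big),
\]
and put $t_j=0$ for $j\le0$. Since $\tanh$ is odd,
\begin{equation}\label{eq:tp}
t_j=\frac{p_j}{2j}+(\text{products of at least three power sums}).
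\end{equation}
In particular, $t_1,t_2,\dots$ are algebraically independent, and we treat them as variables.

\begin{definition}
Fix a profile. For $S\subseteq F$, let
\[
\Delta_S=\det\begin{pmatrix}(t_{a-u})_{a\in Z,\,u\in U}&(t_{a-j})_{a\in Z,\,j\in S}\\[2pt] (t_{i-u})_{i\in S,\,u\in U}&(t_{i-j})_{i,j\in S}\end{pmatrix},
\]
with each index set in increasing order. We write $\Delta_i=\Delta_{\{i\}}$.
\end{definition}

The polynomial $\Delta_S$ is homogeneous of degree $r+|S|$. If $t_j$ is given weight $j$, it is also homogeneous of weight $\sum_{a\in Z}a-\sum_{u\in U}u$, which does not depend on $S$.

Let $D_-$ be the shape with the given profile and all signs equal to $-1$. It has $B=U$, $C=E$, and $A=Z$. As $U$ and $Z$ are disjoint, $h_0$ does not occur in its Jacobi--Trudi matrix. Therefore
\begin{equation}\label{eq:bottom}
\Delta_\emptyset=s_{D_-}(1+T)\ne0 .
\end{equation}

For $\alpha\in\CC^F$ and $g=\sum g_iz^i\in R$, write $\alpha g=\sum_{i\in F}\alpha_ig_iz^i$. Define
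\[
M_\alpha:L_U\oplus L_E\to R,\qquad M_\alpha(f,g)=g+T\cdot(f+\alpha g).
\]

\begin{lemma}\label{lem:expand}
We have $\det M_\alpha=\pm\sum_{S\subseteq F}\big(\prod_{i\in S}\alpha_i\big)\Delta_S$, with a sign independent of $\alpha$. The shape $D$ with signs $\eps$ satisfies
\begin{equation}\label{eq:expand}
s_D=\pm2^r\sum_{S\subseteq F}\Big(\prod_{i\in S}\eps_i\Big)\Delta_S .
\end{equation}
\end{lemma}

\begin{proof}
The columns of $M_\alpha$ are $Tz^u$ and $z^u$ for $u\in U$, and $z^i+\alpha_iTz^i$ for $i\in F$. Delete the columns $z^u$ together with the rows in $U$. Expanding multilinearly in the columns indexed by $F$ gives the first formula.

For the second, consider the substitution
\begin{equation}\label{eq:subst}
x=f+\eps g+g,\qquad y=f+\eps g-g .
\end{equation}
At a rise $u$, it reads $(x_u,y_u)=(f_u+g_u,f_u-g_u)$. At a level step $i$, it reads $(x_i,y_i)=(2g_i,0)$ if $\eps_i=1$, and $(x_i,y_i)=(0,-2g_i)$ if $\eps_i=-1$. So it is an isomorphism $L_U\oplus L_E\to L_B\oplus L_C$ of determinant $\pm2^{r+|F|}$. Since $H=(1+T)/(1-T)$,
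\[
(1-T)J_H(x,y)=(x-y)+T(x+y)=2M_\eps(f,g).
\]
Multiplication by $1-T$ has determinant $1$, so $2^{r+|F|}s_D=\pm2^{n+1}\det M_\eps$. This is \eqref{eq:expand}.
\end{proof}

By \eqref{eq:tp} and \eqref{eq:expand}, the layers $r$ and $r+1$ of $s_D$ are obtained by substituting $t_j=p_j/2j$ in
\begin{equation}\label{eq:layers}
\pm2^r\Delta_\emptyset\qquad\text{and}\qquad\pm2^r\sum_{i\in F}\eps_i\Delta_i ,
\end{equation}
respectively. The involution $p_j\mapsto-p_j$ sends $t_j$ to $-t_j$. Thus the transpose equality amounts to the vanishing of all the sums
\[
\sum_{|S|=m}\Big(\prod_{i\in S}\eps_i\Big)\Delta_S,\qquad m=1,3,5,\dots.
\]
Our problem is to show that the linear equation, with $m=1$, implies all the others, and to describe its solutions.

\begin{example}
For the profile $(1,1,2,1,1,1,1)$ of Section 2.1, we have
\begin{align*}
\Delta_1&=t_1^2t_6-t_1t_2t_5, & \Delta_4&=t_1t_3t_4-t_2t_3^2,\\
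\Delta_5&=t_1t_2t_5-t_2t_3^2, & \Delta_6&=t_1^2t_6-t_1t_3t_4 .
\end{align*}
Up to a scalar, the only relation is $\Delta_1-\Delta_4+\Delta_5-\Delta_6=0$, so there is a single block. By Theorem \ref{thm:main}, exactly two of the sixteen shapes with this profile satisfy the transpose equality. One of them is $(4,3,2,1)/(2)$.
\end{example}

\section{Proof for the Linear Relations}

Fix a profile. We prove Theorem \ref{thm:blocks} in two stages. We first turn a relation among the $\Delta_i$ into the vanishing of a family of quadratic forms, and then into a symmetry of a family of Lagrangian subspaces.

\subsection{Reduction to Quadratic Forms}

\begin{definition}
Let $\Omega$ be the set of pairs $(f,g)\in L_U\times L_E$ such that $f(0)\ne0$ and
\[
fL_E+gL_U+\CC z^n=R .
\]
\end{definition}

This set is Zariski open, and it is nonempty by Lemma \ref{lem:pade}(a) applied to $D_-$. For $(f,g)\in\Omega$, the map
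\begin{equation}\label{eq:wedge}
L_U\oplus L_E\to R,\qquad (f',g')\mapsto fg'-gf',
\end{equation}
acts between spaces of dimension $n+1$ and kills $(f,g)$. So its image $fL_E+gL_U$ is a hyperplane not containing $z^n$, and its kernel is spanned by $(f,g)$. There is therefore a unique linear form $\varphi_{f,g}:R\to\CC$ with
\[
\varphi_{f,g}(fL_E+gL_U)=0,\qquad \varphi_{f,g}(z^n)=1 .
\]
By Cramer's rule, it is a regular function of $(f,g)\in\Omega$.

\begin{lemma}\label{lem:quad}
A vector $\alpha\in\CC^F$ lies in $\mathcal A$ if and only if $\varphi_{f,g}(g\cdot\alpha g)=0$ for all $(f,g)\in\Omega$.
\end{lemma}

\begin{proof}
Since $L_U\subseteq L_E$, adding a multiple of $f$ to $g$ changes neither $fL_E+gL_U$ nor $\varphi_{f,g}$. It does not change $\varphi_{f,g}(g\cdot\alpha g)$ either, because $\alpha f=0$ and $\varphi_{f,g}(fL_F)=0$. So it is enough to consider pairs with $g(0)=0$.

For such a pair, specialize $T=-g/f\in zR$. Then $fM_0$ is the map \eqref{eq:wedge}. Hence $M_0$ has corank one, its kernel is spanned by $(f,g)$, and its image is the kernel of the linear form $w\mapsto\varphi_{f,g}(fw)$. The adjugate of $M_0$ is a nonzero multiple of the tensor product of this vector and this form. By Jacobi's formula, the derivative of $\det M_{s\alpha}$ at $s=0$ is a nonzero multiple of
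\[
\varphi_{f,g}(f\cdot T\cdot\alpha g)=-\varphi_{f,g}(g\cdot\alpha g).
\]
By Lemma \ref{lem:expand}, the same derivative is the value of $\pm\sum_i\alpha_i\Delta_i$ at $T=-g/f$. This proves the ``only if'' direction.

Conversely, suppose that $\varphi_{f,g}(g\cdot\alpha g)$ vanishes on $\Omega$. The pairs in $\Omega$ with $g(0)=0$ form a nonempty open subset of $L_U\times L_{E\setminus\{0\}}$. So $\sum_i\alpha_i\Delta_i$ vanishes at $T=-g/f$ whenever $f(0)\neq0$ and $g(0)=0$. Taking $f=x$ and $g=x-y$, we see that it vanishes at $1+T=y/x$ for all $x\in L_U$ and $y\in L_E$ with constant term $1$. By Lemma \ref{lem:pade}(b) for $D_-$ and \eqref{eq:bottom}, it is divisible by $\Delta_\emptyset$. The quotient is homogeneous of degree $1$ and weight $0$, so it is zero.
\end{proof}

\subsection{Proof of the Block Decomposition}

Call a linear form $\varphi$ \emph{admissible} if $\varphi=\varphi_{f,g}$ for some $(f,g)\in\Omega$. For an admissible form, let
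\[
P_\varphi=\{f\in L_U:\varphi(fL_E)=0\},\qquad Q_\varphi=\{g\in L_E:\varphi(gL_U)=0\}.
\]
Note that $P_\varphi\subseteq Q_\varphi$. Directly from the definition of $\varphi_{f,g}$,
\begin{equation}\label{eq:fibre}
\{(f,g)\in\Omega:\varphi_{f,g}=\varphi\}=\Omega\cap(P_\varphi\times Q_\varphi).
\end{equation}
Thus every fibre of the map $(f,g)\mapsto\varphi_{f,g}$ is dense in a linear space. Fixing a tangent hyperplane and moving within its contact locus is a classical device in the study of secant varieties, going back to Terracini; see \cite{CC}.

Equip $\CC^F\oplus\CC^F$ with the symplectic form
\[
[(a,b),(a',b')]=\sum_{i\in F}(a_ib_i'-b_ia_i'),
\]
and define
\[
\pi:Q_\varphi\to\CC^F\oplus\CC^F,\qquad \pi(g)=\big((g_i)_{i\in F},\ (\varphi(gz^i))_{i\in F}\big).
\]

\begin{lemma}\label{lem:lag}
The kernel of $\pi$ is $P_\varphi$, and its image $\mathcal L_\varphi$ is a Lagrangian subspace.
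\end{lemma}

\begin{proof}
An element $g\in Q_\varphi$ lies in the kernel exactly when $g\in L_U$ and $\varphi(gL_F)=0$. As $\varphi(gL_U)=0$ already holds, this says that $g\in P_\varphi$. The spaces $P_\varphi$ and $Q_\varphi$ are the left and right kernels of one pairing $L_U\times L_E\to\CC$. Hence
\[
\dim\mathcal L_\varphi=\dim Q_\varphi-\dim P_\varphi=|E|-|U|=|F| .
\]
Now let $\pi(g)=(a,b)$ and $\pi(g')=(a',b')$. Since $\varphi(gL_U)=0$, we have $\varphi(gg')=\sum_ib_ia_i'$. Exchanging $g$ and $g'$ gives $\varphi(gg')=\sum_ia_ib_i'$. So $\mathcal L_\varphi$ is isotropic, and it has half the ambient dimension.
\end{proof}

For $\alpha\in\CC^F$, let $\widehat\alpha$ be the operator on $\CC^F\oplus\CC^F$ given by
\[
\widehat\alpha(a,b)=\big((\alpha_ia_i)_{i\in F},\ (-\alpha_ib_i)_{i\in F}\big).
\]

\begin{lemma}\label{lem:inv}
A vector $\alpha$ lies in $\mathcal A$ if and only if $\widehat\alpha\,\mathcal L_\varphi\subseteq\mathcal L_\varphi$ for every admissible $\varphi$.
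\end{lemma}

\begin{proof}
By Lemma \ref{lem:quad} and \eqref{eq:fibre}, we have $\alpha\in\mathcal A$ if and only if, for every admissible $\varphi$, the quadratic form $\varphi(g\cdot\alpha g)$ vanishes on a nonempty open subset of $Q_\varphi$, and thus on all of $Q_\varphi$. If $\pi(g)=(a,b)$, this form equals $\sum_i\alpha_ia_ib_i$. Its polarization is
\[
\sum_{i\in F}\alpha_i(a_ib_i'+b_ia_i')=[\widehat\alpha(a,b),(a',b')].
\]
So the form vanishes exactly when $\widehat\alpha\,\mathcal L_\varphi$ is orthogonal to $\mathcal L_\varphi$. By Lemma \ref{lem:lag}, $\mathcal L_\varphi$ is its own orthogonal complement.
\end{proof}

We can now prove Theorem \ref{thm:blocks}.

\begin{proof}
If $q$ is an odd polynomial, applied coordinatewise to a vector $\alpha$, then $\widehat{q(\alpha)}=q(\widehat\alpha)$. By Lemma \ref{lem:inv}, $\alpha\in\mathcal A$ therefore implies $q(\alpha)\in\mathcal A$.

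Consider the finitely many linear forms $\gamma\mapsto\gamma_i\pm\gamma_j$ with $i,j\in F$, allowing $i=j$. A complex vector space is not a finite union of proper subspaces. So we may choose $\alpha\in\mathcal A$ such that each of these forms that vanishes at $\alpha$ vanishes on all of $\mathcal A$. Let $c_1,\dots,c_\kappa$ represent the distinct nonzero coordinates of $\alpha$ up to sign, and put
\[
\beta^l=q_l(\alpha),\qquad q_l(w)=\frac{w}{c_l}\prod_{m\ne l}\frac{w^2-c_m^2}{c_l^2-c_m^2}.
\]
Then $\beta^l\in\mathcal A$. Its $i$th entry is $\pm1$ if $\alpha_i=\pm c_l$, and is $0$ otherwise. Thus the $\beta^l$ are nonzero and have disjoint supports.

By the choice of $\alpha$, every $\gamma\in\mathcal A$ has $\gamma_i=0$ whenever $\alpha_i=0$, and $\gamma_i=\pm\gamma_j$ whenever $\alpha_i=\pm\alpha_j$, with the same sign. Hence $\gamma$ is a linear combination of the $\beta^l$.
\end{proof}

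\section{Proof for the Transpose Equality}

We now prove Theorems \ref{thm:main} and \ref{thm:count}. The main step uses the symmetry in Lemma \ref{lem:inv} to pass from the shape $D_-$ to the shape with signs $\eps$.

\subsection{Proof of the Criterion}

Let $D$ be connected, with boundary sets $B,C$ and signs $\eps$. For an admissible $\varphi$, let
\[
V_\varphi=\{g\in Q_\varphi:\widehat\eps\,\pi(g)=\pi(g)\},\qquad W_\varphi=\{g\in Q_\varphi:\widehat\eps\,\pi(g)=-\pi(g)\}.
\]
Both spaces contain $P_\varphi$.

\begin{lemma}\label{lem:VW}
We have $V_\varphi\subseteq L_B$ and $\varphi(V_\varphi L_B)=0$. Likewise, $W_\varphi\subseteq L_C$ and $\varphi(W_\varphi L_C)=0$.
\end{lemma}

\begin{proof}
Let $g\in V_\varphi$. Then $g_i=0$ when $\eps_i=-1$, and $\varphi(gz^i)=0$ when $\eps_i=1$. Also $\varphi(gL_U)=0$. As $B=U\cup\{i\in F:\eps_i=1\}$, the first claim follows. The second follows by exchanging the two signs.
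\end{proof}

\begin{lemma}\label{lem:singular}
If $\eps\in\mathcal A$, then $xL_B+yL_C\ne R$ for all $x\in L_B$ and $y\in L_C$.
\end{lemma}

\begin{proof}
Let $(f,g)\in\Omega$ and $\varphi=\varphi_{f,g}$, so that $f\in P_\varphi$ and $g\in Q_\varphi$. By Lemma \ref{lem:inv}, there is an element $g'$ with
\begin{equation}\label{eq:lift}
g'\in Q_\varphi,\qquad \pi(g')=\widehat\eps\,\pi(g).
\end{equation}
These are linear equations for $g'$ whose coefficients are regular functions on $\Omega$. They are solvable at every point, so they are solvable over the function field of $\Omega$. We may therefore take $g'$ to be a regular function of $(f,g)$ on a nonempty open set $\Omega'\subseteq\Omega$. The first component of $\pi$ shows that $g'=\eps g+f'$, where $f'=f'(f,g)\in L_U$.

For a nonzero scalar $s$, put
\[
x=f+s(g'+g),\qquad y=f+s(g'-g).
\]
Since $\widehat\eps^{\,2}$ is the identity and $\pi(f)=0$, equation \eqref{eq:lift} gives $x\in V_\varphi$ and $y\in W_\varphi$. By Lemma \ref{lem:VW}, the nonzero form $\varphi$ vanishes on $xL_B+yL_C$. So the claim holds for this pair $(x,y)$.

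The pair $(x,y)$ is the image of $(f+sf',\,sg)$ under the isomorphism \eqref{eq:subst}. The map
\[
\Omega'\to L_U\times L_E,\qquad (f,g)\mapsto\big(f+sf'(f,g),\,g\big),
\]
is the inclusion when $s=0$. At a fixed point of $\Omega'$, its Jacobian determinant is therefore nonzero for all small $s$. For such an $s\ne0$, the pairs $(x,y)$ constructed above are Zariski dense in $L_B\times L_C$. The condition $xL_B+yL_C\neq R$ is the vanishing of a determinant, so it holds everywhere.
\end{proof}

With this lemma in hand, we prove Theorem \ref{thm:main}.

\begin{proof}
Conditions (b) and (c) are equivalent by \eqref{eq:layers}.

Assume (a). The involution $p_j\mapsto-p_j$ multiplies the $m$th layer by $(-1)^m$, and by assumption it multiplies $s_D$ by $(-1)^{|D|}$. So all nonzero layers have indices of the same parity. Layer $r$ is nonzero by \eqref{eq:bottom} and \eqref{eq:layers}. Hence layer $r+1$ is zero, which is (b).

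Assume (c), and let $x\in L_B$ and $y\in L_C$ have constant term $1$. The image of the map $J_{x/y}$ from \eqref{eq:J} is $y^{-1}(xL_B+yL_C)$. By Lemma \ref{lem:singular}, this is not all of $R$, so $s_D(x/y)=0$. Then $s_{D^T}(y/x)=0$ by \eqref{eq:inverse}. Lemma \ref{lem:pade}(b) now shows that $s_D$ divides $s_{D^T}$. These two symmetric functions have the same degree and the same nonzero coefficient of $p_1^{|D|}$, so they are equal.
\end{proof}

\begin{remark}
Connectedness cannot be dropped. Let $D_1$ and $D_2$ be the six-cell ribbons with signs $(1,1,1,-1,-1)$ and $(-1,1,-1,-1,1)$. By \eqref{eq:expand},
\[
s_{D_1}=\pm2(t_6-t_3^2+\cdots),\qquad s_{D_2}=\pm2(t_6+t_3^2+\cdots),
\]
where the omitted terms have degree at least $3$. The disjoint union of the two ribbons has rank $2$, and layer $3$ of $s_{D_1}s_{D_2}$ vanishes. However, $s_{D_1^T}=s_{(4,1,1)}$ is different from $s_{D_1}=s_{(3,1,1,1)}$. It also differs from $s_{D_2}$, which is nonzero in two variables. By Theorem \ref{thm:irr}, the union does not satisfy the transpose equality.
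\end{remark}

\subsection{Consequences}

We begin with the proof of Theorem \ref{thm:count}.

\begin{proof}
By Theorem \ref{thm:main}, the shapes in (a) correspond to the points of $\mathcal A\cap\{1,-1\}^F$. By Theorem \ref{thm:blocks}, there are none unless the blocks cover $F$, and in that case they are the $2^\kappa$ vectors $\pm\beta^1\pm\cdots\pm\beta^\kappa$.

For (b), let the two shapes have signs $\eps$ and $\eps'$. Comparing the terms of degree $r$ in \eqref{eq:expand} shows that the two overall signs agree. Comparing the terms of degree $r+1$ then gives $\eps-\eps'\in\mathcal A$. The support of any vector in $\mathcal A$ is a union of blocks.
\end{proof}

The criterion makes the staircase equality immediate. The following constructions are of the kind found in \cite[Section 7]{RSW} and \cite[Section 5]{MW}, and we include them for the short proof.

\begin{example}\label{ex:periodic}
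Suppose that $U\subseteq m\mathbb Z$ and $Z\subseteq n+m\mathbb Z$. Suppose also that $\eps$ extends to an $m$-periodic function on $\mathbb Z$ with $\eps_{n-i}=-\eps_i$. We claim that $s_D=s_{D^T}$.

Define $\Delta_i$ for all $i\in[0,n]$ by the same bordered determinant. It has two equal columns if $i\in U$, and two equal rows if $i\in Z$, so it vanishes in those cases. If $c_{au}$ denotes the cofactors of the matrix $(t_{a-u})_{a\in Z,\,u\in U}$, then
\[
\sum_{i\in F}\eps_i\Delta_i=-\sum_{a\in Z,\ u\in U}c_{au}\sum_{u<i<a}\eps_i\,t_{a-i}t_{i-u}.
\]
The substitution $i\mapsto a+u-i$ negates each inner sum, so all of them vanish, and Theorem \ref{thm:main} applies.

If the outer boundary is a staircase, then $n$ is odd and $C$ consists of the even steps. The hypotheses then hold with $m=2$ and $\eps_i=(-1)^{i+1}$. Applied to each component of $\rho/\mu$, this gives Stembridge's equality.
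\end{example}

Finally, a solution of small rank must be close to self-conjugate, however many cells it has.

\begin{corollary}
Let $D$ be connected of rank $r$, with $s_D=s_{D^T}$. Compare the inner boundaries of $D$ and $D^T$ step by step, and do the same for the outer boundaries. In total, they differ in at most $4(r-1)$ steps. This bound is attained for every $r\geq1$.
\end{corollary}

\begin{proof}
Fix an admissible $\varphi$. By Theorem \ref{thm:main} and Lemma \ref{lem:inv}, the involution $\widehat\eps$ preserves $\mathcal L_\varphi$. Since $P_\varphi\ne0$,
\[
\dim V_\varphi+\dim W_\varphi=|F|+2\dim P_\varphi\ge|F|+2 .
\]
By Lemma \ref{lem:VW}, the ranks of the bilinear form $(v,w)\mapsto\varphi(vw)$ on $L_B$ and on $L_C$ add up to at most $(n+1)-(|F|+2)=2r-2$.

Let $I=B\cap(n-B)$ and $I'=C\cap(n-C)$. The matrix $\big(\varphi(z^iz^{n-j})\big)_{i,j\in I}$ is unitriangular, so the rank on $L_B$ is at least $|I|$. Likewise, the rank on $L_C$ is at least $|I'|$. Hence $|I|+|I'|\le2r-2$.

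Step $i$ of the inner boundary of $D^T$ goes north exactly when $n-i\notin B$. So the inner boundaries differ at $i$ exactly when both or neither of $i$ and $n-i$ lie in $B$. There are $2|I|+n+1-2|B|$ such steps. For the outer boundaries, the count is $2|I'|+n+1-2|C|$. The total is $2(|I|+|I'|)\le4(r-1)$.

For sharpness, take an odd $n>6r$ and the profile with
\[
U=\{2j:0\le j<r\},\qquad Z=\{2r-3+2j:1\le j<r\}\cup\{n\}.
\]
The shape with signs $\eps_i=(-1)^{i+1}$ satisfies the transpose equality by Example \ref{ex:periodic}. Its set $I$ contains $u$ and $n-u$ for every nonzero $u\in U$, so $|I|\ge2r-2$ and equality holds.
\end{proof}

\end{document}
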